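# CURVATURE AND A CHEBOTAREV DENSITY THEOREM IN DIFFERENCE GALOIS THEORY

Claude

*Autonomous unpublished manuscript*

Contents:

Introduction.

**I. Curvature and Galois groups. Four concrete situations.**
1. Frobenius classes.
2. Differential equations.
3. $q$-difference and Mahler equations.
4. Cocycles in hyperbolic dynamics.

**II. Periodic points and the Galois groupoid.**
1. Degrees.
2. Periodic points.
3. Torsor of solutions, groupoid and curvature.
4. Genericity of the iterates.

**III. The density theorem.**
1. Statement and preparations.
2. The auxiliary function.
3. End of the proof.
4. Distribution among the components.
5. Consequences.

## Introduction.

A Galois group is of most use when one can point to some of its elements. Number theory has the Frobenius substitutions, which fill the group by Chebotarev's theorem. Differential geometry has the curvature, which generates the holonomy algebra. For linear differential equations, the Grothendieck–Katz conjecture assigns this role to the $p$-curvatures. André [An01] showed that linear difference equations are also connections, with a Galois theory of the same kind, whatever the endomorphism of the base. One would like to have explicit elements of their Galois groups, and to know how these are distributed. Here is a concrete instance.

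The Rudin–Shapiro polynomials are defined by

$$\binom{P_m}{Q_m}=A_m(z)\binom11,\qquad A_m(z)=A(z^{2^{m-1}})\cdots A(z^2)A(z),\qquad A(z)=\begin{pmatrix}1&z\\1&-z\end{pmatrix}.$$

If $\zeta^{2^m}=\zeta$, then $A_m(\zeta)$ is the transport of the Mahler system $Y(z^2)=A(z)Y(z)$ around a closed orbit. Three questions arise:

*i)* Which algebraic relations do the matrices $A_m(\zeta)$ satisfy?

*ii)* Do they determine the Galois group, and in particular detect rational solutions?

*iii)* Do their traces determine the system?

We answer these questions for systems of any rank over a large class of dynamical systems. Let $\varphi$ be a dominant rational self-map of a complex projective variety $X$, and consider

$$(*)\qquad Y(\varphi(x))=A(x)\,Y(x),\qquad A\in GL_r(\mathbf C(X)).$$

Put $A_m(x)=A(\varphi^{m-1}x)\cdots A(x)$. When $\varphi^mx=x$, we call $A_m(x)$ the *curvature* at $x$. It is a point of André's intrinsic Galois group $\mathcal G$, a group scheme over a dense open subset of $X$. It therefore defines a conjugacy class in the Picard–Vessiot group $G$.

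We assume that $\varphi$ is *cohomologically hyperbolic*: one of its dynamical degrees, $\lambda$, exceeds all the others. Bézout's theorem bounds the number of isolated points of period $m$ by $O(\Lambda_m)$, where $\Lambda_m=\lambda^{m+o(m)}$ is defined in II.1.

**Theorem A** (III.1.1). *If $Z\subset\mathcal G$ is closed and nowhere dense, the number of isolated points of period $m$ whose curvature lies in $Z$ is $o(\Lambda_m)$.*

No hypothesis is made on $A$, on its singularities, or on $G$. Where the number of periodic points is known, we obtain the full analogue of Chebotarev's theorem.

**Theorem B** (III.4.1). *Suppose that $\varphi$ has dominant topological degree, or is a Hénon map. Let $S\subset G$ be constructible and stable under conjugation. The periodic points whose curvature class lies in $S$ have a density, equal to the proportion of components of $G$ in which $S$ is dense. Moreover, $\mathcal G$ is the Zariski closure of the set of curvatures.*

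This covers all self-maps of degree $\ge2$ of curves, all endomorphisms of degree $\ge2$ of $\mathbf P^N$, and all expanding Mahler transformations in several variables. For these maps we deduce the analogues of the conjectures of Grothendieck and Katz, the fact that unipotent curvature forces $G^0$ to be unipotent, and the determination of semisimple systems by their traces (III.5). The conclusion is stronger than what Katz's conjecture asks for, since the curvatures are dense *as a set*. That stronger statement fails for the usual curvatures of $q$-difference equations (I.3).

The proof of Theorem A is algebraic. Bézout's theorem alone gives nothing, because the degree of $A_m$ is of the same order as the number of periodic points. But almost all of this degree comes from the factors at the two ends of the product. We eliminate those factors with an auxiliary function, in the manner of Thue and Siegel. The function vanishes to high order on a subvariety describing the ends. It can be taken of small degree because $Z$ contributes one extra codimension. Extra codimension is exploited in a similar spirit in the g.c.d. estimates going back to [BCZ03].

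The result has limits. It says nothing about differential equations, dilations or translations, which are not hyperbolic. It gives no error term. Outside the two families of Theorem B, the conclusions of that theorem are proved only under a counting hypothesis on $\varphi$ alone, property (P) of II.2.4.

The first chapter recalls the situations that motivate the theorem, together with the earlier work. The second collects the estimates on degrees and periodic points, constructs the Galois groupoid, and shows that the iterates of $(*)$ form a generic sequence in it. The third contains the proofs of Theorems A and B and their consequences.

## § I. Curvature and Galois groups. Four concrete situations.

### 1. Frobenius classes.

Let $G$ be the Zariski closure of the image of an $\ell$-adic Galois representation of a number field, unramified almost everywhere. Let $S\subset G$ be closed and stable under conjugation. The primes whose Frobenius class lies in $S$ have density equal to the proportion of components of $G$ contained in $S$ ([Se81], [Ra98]). This is our model.

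Tomašić [T14] proved a Chebotarev theorem for Galois coverings of difference schemes. It concerns Frobenius substitutions in positive characteristic, not the algebraic groups attached to linear equations.

### 2. Differential equations.

In characteristic $p$, the $p$-curvatures of an integrable connection generate the Lie algebra of its intrinsic Galois group. André proves this in a local setting and presents it as an Ambrose–Singer theorem ([An01], III.2.2.6). Katz [Kat82] conjectures a similar description in characteristic $0$, using almost all $p$. His conjecture is equivalent to Grothendieck's, and it is open.

### 3. $q$-difference and Mahler equations.

For $\varphi(z)=qz$, closed orbits appear when $q$ is specialized to a root of unity, of order $m$ say. Di Vizio [DV02] proved that the resulting curvatures $A_m$ *generate* the intrinsic Galois group; see [DVH22] for general base fields.

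They need not be dense in it. The matrix $A=\mathrm{diag}(z,1-z)$ has group $\mathbf G_m^2$, while its curvatures $\mathrm{diag}(\pm z^m,1-z^m)$ lie on two lines.

For Mahler equations in one variable, the closest earlier results are two. Roques [Ro17] proved a Grothendieck-type criterion whose hypothesis is the existence of enough algebraic *solutions* modulo almost all primes. Poulet [P20] described a Zariski-dense subgroup of the Galois group of a *regular singular* equation, using local groups and connection matrices.

### 4. Cocycles in hyperbolic dynamics.

Over a transitive uniformly hyperbolic system, a Hölder cocycle with trivial periodic data is a coboundary (Livšic [Liv72], Kalinin [Kal11]). Cekić and Lefeuvre [CL21] study how far the traces along closed orbits determine a unitary connection. Corollary III.5.2 gives algebraic counterparts of these statements. In our situation the cocycle has zeros and poles, the map need not be uniformly hyperbolic, and the solution obtained is rational.

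## § II. Periodic points and the Galois groupoid.

*Throughout, $X$ is a smooth connected projective variety over $\mathbf C$, of dimension $N\ge1$, with function field $F$. The map $\varphi:X\dashrightarrow X$ is dominant, and $\sigma=\varphi^*$. The letter $C$ denotes positive constants which depend on the fixed data but not on the integers $m,a,\mu,e,t$.*

### 1. Degrees.

**1.1.** Fix a very ample divisor $H$. Let $X_m\subset X^{m+1}$ be the closure of the set of orbits $(x,\varphi x,\dots,\varphi^mx)$. Let $H_i$, for $0\le i\le m$, be the pull-back of $H$ by the projection of index $i$.

The numbers $(H_{i_1}\cdots H_{i_N})$ do not depend on $m$. Adding $j$ to all indices multiplies them by $(\deg\varphi)^j$. Put
$$d_p(m)=(H_m^p\cdot H_0^{N-p}).$$

We use the reverse Khovanskii–Teissier inequality ([JL21], Theorem 3.5). For nef divisors on a projective variety of dimension $N$, and $0<p<N$,

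$$(1)\qquad (B^N)\,(D_1\cdots D_N)\le\binom Np\,(D_1\cdots D_p\cdot B^{N-p})\,(B^p\cdot D_{p+1}\cdots D_N).$$

It gives $d_p(a+b)\le C\,d_p(a)d_p(b)$. Hence the *dynamical degrees* $\lambda_p=\lim d_p(m)^{1/m}$ exist, and

$$(2)\qquad d_p(a)\ge\lambda_p^a/C.$$

One has $\lambda_0=1$ and $\lambda_N=\deg\varphi$. A change of $H$ or of birational model changes $d_p(m)$ by a bounded factor ([JL21], Corollary 1.3).

**1.2.** *From now on we assume that there is an index $u$ with $\lambda:=\lambda_u>\lambda_p$ for all $p\ne u$.* The case $u=N$ is that of *dominant topological degree*.

Fix $\theta<1$ with $\lambda_p<\theta\lambda$ for $p\neq u$, and put
$$\beta(m)=\max_{0\le j\le m}d_u(j)\lambda^{-j},\qquad \Lambda_m=\beta(m)\lambda^m .$$
The function $\beta\ge1$ is non-decreasing and of subexponential growth.

The product formula for dynamical degrees ([DN11], Theorem 1.1) has two consequences that we need.

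- The $\lambda_p$ are invariant under generically finite semiconjugacy.
- One has $F^\sigma=\mathbf C$. Indeed, a non-constant invariant function would give $\lambda_p=\max(\rho_p,\rho_{p-1})$, where $\rho_0,\dots,\rho_{N-1}$ are the relative dynamical degrees. The largest $\lambda_p$ would then occur twice.

Estimates of the following kind appear in Xie's study of mixed degrees [X24].

**Lemma 1.3.** *i) $\big((H_0+\dots+H_m)^N\big)\le C\Lambda_m$.*

*ii) For $0\le i\le m$, one has $\big(H_i\cdot(H_0+H_m)^{N-1}\big)\le C\Lambda_m\,\theta^{\min(i,m-i)}$.*

*Proof.* Let $m=i_0\ge i_1\ge\dots\ge i_N\ge i_{N+1}=0$, with gaps $j_p=i_p-i_{p+1}$. Put $J_p=(H_{i_p}^p\cdot H_{i_{p+1}}\cdots H_{i_N})$. Inequality (1) with $B=H_{i_{p+1}}$ gives $J_p\le C\,d_p(j_p)J_{p+1}$ for $1\le p<N$, and $J_N=d_N(j_N)$. Therefore
$$(H_{i_1}\cdots H_{i_N})\le C\prod_{p=1}^Nd_p(j_p)\le C\Lambda_m\,\theta^{m-j_u}.$$
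Since $m-j_u=\sum_{p\ne u}j_p$, summing over all gaps gives *i)*. In *ii)*, the index $i$ occurs in every term, so $j_u\le\max(i,m-i)$. ∎

### 2. Periodic points.

**2.1.** Let $\mathrm{Per}_m$ be the set of isolated points of the variety
$$\{x:\ \varphi\text{ is regular at }x,\varphi x,\dots,\varphi^{m-1}x,\text{ and }\varphi^mx=x\}.$$
The period $m$ need not be minimal, and points are counted without multiplicity. The map $\varphi$ is an automorphism of this variety, so it permutes $\mathrm{Per}_m$. Near a point of $\mathrm{Per}_m$, we identify $X$ with $X_m$.

For $U\subset X$ open and dense, $\mathrm{Per}_m(U)$ denotes the set of points of $\mathrm{Per}_m$ whose orbit lies in $U$. We also put $U_b=\{x:\ x,\varphi x,\dots,\varphi^bx\in U\}$.

**Lemma 2.2.** *Let $D=\sum n_iH_i$ with $n_i\ge0$, and let $s$ be a non-zero section of $D$ on $X_m$. If $s$ vanishes to order $\ge\nu$ at each point of $\Sigma\subset\mathrm{Per}_m$, then*
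$$\nu\,|\Sigma|\le\big(D\cdot(H_0+H_m)^{N-1}\big).$$

*Proof.* Assume $\Sigma\neq\emptyset$, and put $L=H_0+H_m$. The sections of $H\boxtimes H$ vanishing on the diagonal induce a linear system $\mathfrak d\subset|L|$. Its base locus is $\{x_0=x_m\}$. The points of $\Sigma$ are isolated in this locus, so no irreducible variety of positive dimension meeting $\Sigma$ is contained in it.

We construct closed sets $X_m=E_N\supset\dots\supset E_1\supset\Sigma$. Each $E_j$ will have pure dimension $j$, each of its components will meet $\Sigma$, and $s$ will vanish identically on none of them.

Given $E_j$ with $j\ge2$, choose a member of $\mathfrak d$ containing no component of $E_j$, and no component of $E_j\cap\{s=0\}$ that meets $\Sigma$. Intersect it with $E_j$, and let $E_{j-1}$ be the union of the components meeting $\Sigma$. This set has the required properties.

Since $D$ and $L$ are nef, $(D\cdot L^{j-2}\cdot E_{j-1})\le(D\cdot L^{j-1}\cdot E_j)$. On the normalization of the curve $E_1$, the section $s$ has $(D\cdot E_1)$ zeros, and at least $\nu$ of them lie above each point of $\Sigma$. ∎

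Taking $s$ in $\mathfrak d$ gives $|\mathrm{Per}_m|\le C\Lambda_m$. We call a family of subsets $\Sigma_m\subset\mathrm{Per}_m$ *negligible* if $|\Sigma_m|=o(\Lambda_m)$.

**Lemma 2.3.** *For $U$ open and dense, the family $\mathrm{Per}_m\setminus\mathrm{Per}_m(U)$ is negligible.*

*Proof.* Take a non-zero section of a multiple of $H$ vanishing outside $U$, and pull it back by the projection of index $i=\lfloor m/2\rfloor$. By 2.2 and 1.3, at most $C\theta^{m/2}\Lambda_m$ points of $\mathrm{Per}_m$ satisfy $\varphi^ix\notin U$. As $\varphi$ permutes $\mathrm{Per}_m$, the same bound holds for every $i$. Now sum over $i<m$. ∎

**2.4.** We say that $\varphi$ has *property* (P) if the following holds. Let $k\ge1$, and let $\psi$ be a rational self-map of a smooth projective variety, semiconjugate to $\varphi^k$ by a dominant generically finite map. Then, as $l\to\infty$,
$$\Lambda_l(\psi)=O(\lambda^{kl})\quad\text{and}\quad|\mathrm{Per}_l(\psi)|\sim\lambda^{kl}.$$

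By a *Hénon map* we mean a composite of automorphisms $(x,y)\mapsto(y,p(y)-\delta x)$ of $\mathbf C^2$, with $\deg p\ge2$ and $\delta\neq0$.

**Proposition 2.5.** *Maps of dominant topological degree and Hénon maps have property* (P).

*Proof.* In the first case $\psi$ has dominant topological degree $\lambda^k$, and its degree $d_N(l)$ is a constant times $\lambda^{kl}$. By [DNT15], Theorem 1.1, the repelling points of period $l$ and the isolated ones both number $\lambda^{kl}+o(\lambda^{kl})$.

In the second case $\psi$ has degree one. It thus acts as an automorphism of the normalization of $\mathbf C^2$ in the function field of the covering. The branch locus is invariant under $\varphi^k$, and it is empty or a curve, by purity. A Hénon map has no invariant algebraic curve ([BS91], Proposition 4.2), and $\mathbf C^2$ is simply connected. So $\psi$ is birationally conjugate to $\varphi^k$.

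On $\mathbf P^2$, the map $\varphi^m$ has degree $\lambda^m$. It has $\lambda^m+o(\lambda^m)$ fixed points in $\mathbf C^2$, by [BLS93]. Lemma 2.3 transfers this count to any model. ∎

(For recent counting results on other birational maps of surfaces, see [Li26].)

### 3. Torsor of solutions, groupoid and curvature.

**3.1.** The system $(*)$ is a connection over the generalized differential field $(F,\sigma-\mathrm{id})$, whose constants are $\mathbf C$. The results of [An01] (II.5.3.2, III.2.2, III.4.2.3, III.4.3.1) do not require $\sigma$ to be surjective. They provide a Picard–Vessiot ring
$$R=F[Y,\det Y^{-1}],\qquad\sigma Y=AY,$$
with the following properties.

- One has $R^\sigma=\mathbf C$, and the only $\sigma$-stable ideals of $R$ are $0$ and $R$.
- The scheme $\mathrm{Spec}\,R\subset GL_{r,F}$ is a right torsor under a closed subgroup $G\subset GL_r$, defined over $\mathbf C$.
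- The tensor category generated by $(*)$ is equivalent to the category of representations of $G$.

Put $n=\dim G$.

**Lemma 3.2.** *Let $K\supset\mathbf C$ be a field, with trivial action of $\sigma$. The only $\sigma$-stable ideals of $K\otimes_{\mathbf C}R$ are the trivial ones. The map $\mathfrak p\mapsto\sigma^{-1}\mathfrak p$ permutes its minimal primes in a single cycle.*

*Proof.* The first assertion is classical ([vdPS97], Lemma 1.11). In a non-zero stable ideal, take a non-zero element $\sum\kappa_i\otimes\rho_i$ of minimal length. The possible $\rho_1$, for these $\kappa_i$, form a stable ideal of $R$, so we may assume $\rho_1=1$. Applying $\sigma-\mathrm{id}$ shows that all the $\rho_i$ are constants. The element is then a unit.

In particular $\sigma$ is injective, so every minimal prime is the inverse image of a minimal prime. There are finitely many of them, hence $\sigma^{-1}$ permutes them. The intersection of the primes in one cycle is a stable ideal, hence zero. So there is only one cycle. ∎

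**3.3.** Choose a dense affine open set $U$ on which $\varphi$ is regular and étale and $A^{\pm1}$ are regular, and over which $\mathrm{Spec}\,R$ extends to a closed $G$-torsor $T\subset U\times GL_r$. The endomorphism $\sigma$ of $R$ is the pull-back by
$$\Phi(x,y)=(\varphi x,A(x)y).$$
Since the generic fibre is dense in $T$, we have $A(x)T_x=T_{\varphi x}$ for all $x\in U_1$.

The *Galois groupoid* is the closed subvariety
$$\mathcal P=\{(x,x',g):\ gT_x=T_{x'}\}\subset U\times U\times GL_r .$$
It is the quotient of $T\times T$ by $G$, through $(y,y')\mapsto y'y^{-1}$. It is smooth over $U\times U$, of relative dimension $n$.

Its restriction $\mathcal G$ to the diagonal is a smooth group scheme over $U$, with fibres $\mathcal G_x=yGy^{-1}$ for $y\in T_x$. The generic fibre of $\mathcal G$ is the intrinsic Galois group of [An01], III.2.2.2: the stabilizer of all subobjects of the tensor constructions on $(*)$.

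For $x\in U_j$ we have $(x,\varphi^jx,A_j(x))\in\mathcal P$. We denote the set of these points by $\Gamma_j$.

**Definition 3.4.** The *curvature* at $x\in\mathrm{Per}_m(U)$ is the point $(x,A_m(x))$ of $\mathcal G$. The *curvature class* $\kappa_m(x)$ is the conjugacy class of $y^{-1}A_m(x)y$ in $G$, for $y\in T_x$.

### 4. Genericity of the iterates.

The next statement will serve as a zero estimate. On the link between Picard–Vessiot theory and the Skolem–Mahler–Lech theorem, see [W15].

**Proposition 4.1.** *Suppose that $U$ contains a periodic orbit. A closed nowhere dense subset $E\subset\mathcal P$ contains $\Gamma_j$ for only finitely many $j$.*

*Proof.* The inverse image of $E$ in $T\times T$ is nowhere dense. Choose $h\in\mathcal O(T\times T)$ vanishing on it, but on no component of $T\times T$. Fix a component $T^0$ of $T$, with function field $K$, and put
$$h_j(y)=h(y,\Phi^jy)\in K.$$
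If $\Gamma_j\subset E$, then $h_j=0$. Suppose that this happens for infinitely many $j$.

*First step: $h_j=0$ along a whole arithmetic progression.* Let $x_0$ have period $m_0$, with orbit in $U$, and let $y_0\in T^0$ lie above $x_0$. The eigenvalues of $d\varphi^{m_0}(x_0)$ and of $A_{m_0}(x_0)$ generate a subgroup $\Delta\subset\mathbf C^*$. After replacing $m_0$ by a multiple, we may assume that $\Delta$ is torsion-free.

For each $s$, the pull-back by $\Phi^{m_0}$ acts on $(\mathcal O_{X,x_0}/\mathfrak m^s)\otimes\mathcal O(GL_r)$. It preserves $(\mathcal O_{X,x_0}/\mathfrak m^s)\otimes L$ for every finite-dimensional $L\subset\mathcal O(GL_r)$ stable under left translations. The $\mathfrak m$-adic filtration shows that its eigenvalues on this space lie in $\Delta$.

Hence, for fixed $i$, the image of $h_{i+m_0l}$ in $\mathcal O_{T,y_0}/\mathfrak m^s$ is an exponential polynomial in $l$, with bases in $\Delta$. By the Skolem–Mahler–Lech theorem, it has finitely many zeros or is identically zero.

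Choose $i$ such that $h_{i+m_0l}=0$ for infinitely many $l$. Letting $s$ grow, we get $h_{i+m_0l}=0$ for all $l\geq0$.

*Second step.* Send $\kappa\otimes\rho\in K\otimes R$ to the sequence $(\kappa\cdot\sigma^j(\rho)|_{T^0})_j$, taken modulo eventually zero sequences. This ring homomorphism transforms $\sigma$ into the shift. By 3.2 it is injective. It sends $h$ to $(h_j)$, so the first step gives
$$h\cdot\sigma h\cdots\sigma^{m_0-1}h=0\quad\text{in }K\otimes R.$$
But $h$ lies in no minimal prime. By 3.2, neither does any $\sigma^lh$. This is a contradiction. ∎

## § III. The density theorem.

### 1. Statement and preparations.

**Theorem 1.1.** *Let $\varphi$ be cohomologically hyperbolic, and let $Z\subset\mathcal G$ be closed and nowhere dense. Then the family*
$$\Sigma_m=\{x\in\mathrm{Per}_m(U):\ (x,A_m(x))\in Z\}$$
*is negligible.*

**1.2. Normalizations.** Choose a polynomial $f(x,g)$ in the entries of $g$, with coefficients in $\mathcal O(U)$, which vanishes on $Z$ but on no component of $\mathcal G$.

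By II.2.3 we may shrink $U$. We may also replace $H$ by a multiple. We thus arrange that:

*a)* for every $x\in U$, the zero set of $f(x,\cdot)$ in $\mathcal G_x$ has dimension $<n$;

*b)* $U$ is the complement of the divisor of a section $s_0$ of $H$;

*c)* $U$ has étale coordinates $\xi_1,\dots,\xi_N$, with dual vector fields $\partial_1,\dots,\partial_N$.

If $n=0$, or if $U$ contains no periodic orbit, then $\Sigma_m$ is empty. We exclude these cases.

**1.3. Spaces of functions.** Put
$$V=s_0^{-1}H^0(X,H),\qquad V_i=\sigma^iV,\qquad \mathbf V_b=V_0V_1\cdots V_b,$$
where a product of subspaces of $F$ means the span of the products. An element of $V_0^{n_0}\cdots V_m^{n_m}$ is a section of $\sum n_iH_i$ on $X_m$, written in the trivialization over $U_m$ given by $s_0$.

The space $V$ contains $1$ and generates $\mathcal O(U)$. The space $V_0V_1$ generates $\mathcal O(U_1)$, because $x\mapsto(x,\varphi x)$ is a closed immersion of $U_1$ into $U\times U$. So there is an integer $c$ such that:

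- the entries of $A$, the coefficients of $f$, and the spaces $\partial_lV$ lie in $V^c$, and $\deg_gf\le c$;
- $\mathcal P$ is defined in $U\times U\times GL_r$ by polynomials of degree $\le c$ in $g$, with coefficients in $V^c\otimes V^c$;
- the functions $\partial_l(\sigma\xi_{l'})$ lie in $(V_0V_1)^c$.

The chain rule reads $\partial_l(\sigma h)=\sum_{l'}\partial_l(\sigma\xi_{l'})\,\sigma(\partial_{l'}h)$. By induction it gives
$$\partial_lV_i\subset(V_0V_1)^c\cdots(V_{i-1}V_i)^c\,V_i^c\subset\mathbf V_i^{2c}.$$
Leibniz's rule then gives, for all $a$ and $k$,

$$(3)\qquad\partial_l(\mathbf V_a^k)\subset\mathbf V_a^{k+2c}.$$

### 2. The auxiliary function.

**2.1. The two ends of an orbit.** Fix $a\ge1$. Let $m>2a$ and $x\in\Sigma_m$. Put
$$z=\varphi^{m-a}x,\qquad g=A_{m-2a}(\varphi^ax).$$
Then $x=\varphi^az$ and $A_m(x)=A_a(z)\,g\,A_a(x)$. So $(z,g)$ belongs to the following variety, *which does not depend on $m$*:
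$$W'=\big\{(z,g):\ z\in U_{2a},\ \ (\varphi^{2a}z,z,g)\in\mathcal P,\ \ f\big(\varphi^az,\ A_a(z)\,g\,A_a(\varphi^az)\big)=0\big\}.$$

The first two conditions define a smooth scheme over $U_{2a}$, of relative dimension $n$. The map $g\mapsto A_a(z)gA_a(\varphi^az)$ identifies its fibre at $z$ with $\mathcal G_{\varphi^az}$. By 1.2 *a)*, each component of $W'$ therefore has dimension $N+n-1$ and dominates $U_{2a}$.

Embed $W'$ in $X_{2a}\times\mathbf P^{r^2}$, polarized by the sum of $H_0+\dots+H_{2a}$ and the hyperplane class. This product has degree $\le C\Lambda_{2a}$, by II.1.3 *i)*. By 1.3, $W'$ is cut out in the open set $U_{2a}\times GL_r$ by forms of degree $\le c^2+c$. Bézout's inequality gives

$$(4)\qquad\deg W'\le C\Lambda_{2a}.$$

Now choose a linear map $\pi:M_r(\mathbf C)\to\mathbf C^n$ such that:

$(\alpha)$ the map $(x,x',g)\mapsto(x,x',\pi g)$, from $\mathcal P$ to $U\times U\times\mathbf C^n$, is dominant on each component;

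$(\beta)$ the map $(z,g)\mapsto(z,\pi g)$ is generically finite on each component of $W'$.

A general $\pi$ has both properties, by Noether normalization applied to a general fibre of $\mathcal P$ and of $W'$.

Let $W$ be the closure of $\{(\varphi^az,z,\pi g):(z,g)\in W'\}$ in the smooth variety
$$\Omega=U_a\times U_a\times\mathbf C^n,$$
whose points we write $(x,z,w)$. Each component of $W$ has codimension $N+1$ in $\Omega$.

**Proposition 2.2.** *There is a constant $C_1\ge1$ with the following property. Let $a,\mu\ge1$ and $e\ge C_1\mu^{N+1}\beta(2a)$ be integers. For all sufficiently large $t$, the space*
$$\mathcal E=(V_0V_a^e)^t\otimes(V_0^eV_a)^t\otimes\mathbf C[w]_{\le te}\ \subset\ \mathcal O(\Omega)$$
*contains a function $Q(x,z,w)\ne0$ which vanishes to order $\ge t\mu$ at every point of $W$.*

*Proof. Number of unknowns.* The linear system $V_0V_a^e$ has no base point on $X_a$. It has class $H_0+eH_a$, and it defines a map birational onto its image. Hence, as $t\to\infty$,
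$$\dim(V_0V_a^e)^t\sim\frac{t^N}{N!}\,\big((H_0+eH_a)^N\big)\ \ge\ \frac{t^N}{N!}\,e^u\,d_u(a).$$
The same argument applies to $V_0^eV_a$, with $e^{N-u}$ in place of $e^u$. By (2), for large $t$,

$$(5)\qquad\dim\mathcal E\ge C^{-1}\,t^{2N+n}\,e^{N+n}\,\lambda^{2a}.$$

*Number of conditions.* Let $\partial_1,\dots,\partial_N$ act on the variable $x$. They are transverse to the smooth subvariety $\{x=\varphi^az\}\simeq U_{2a}\times\mathbf C^n$ of $\Omega$.

Each component of $W$ is a hypersurface of this subvariety, and it dominates $U_{2a}$. By generic smoothness, a general constant vector field $\partial_0$ on $\mathbf C^n$ is transverse to it at a general point. At such a point, the commuting fields $\partial_0,\dots,\partial_N$ span a complement to the tangent space of $W$.

Impose the conditions
$$\partial^\alpha Q|_W=0\qquad(\alpha\in\mathbf N^{N+1},\ |\alpha|<t\mu).$$
They force $Q$ to vanish to order $\ge t\mu$ at the general points of $W$. By upper semicontinuity of the order, the same holds at all points of $W$.

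There are at most $(t\mu)^{N+1}$ indices $\alpha$. By (3),
$$\partial^\alpha Q\in\mathbf V_a^{te+2ct\mu}\otimes\mathbf V_a^{te}\otimes\mathbf C[w]_{\le te}.$$
Substitute $x=\varphi^az$ and $w=\pi g$. Since $\mu\le e$, the result lies in $\mathbf V_{2a}^{(2c+2)te}\otimes\mathbf C[g]_{\le te}$. It is thus a form of degree $(2c+2)te$ for the embedding of 2.1.

For large $t$, the restrictions of such forms to $W'$ span a space of dimension at most $C\deg W'\cdot(te)^{N+n-1}$, by the leading term of the Hilbert polynomial. By (4), the total number of linear conditions is at most
$$C\,t^{2N+n}\,\mu^{N+1}\,e^{N+n-1}\,\beta(2a)\,\lambda^{2a}.$$
If $C_1$ is large enough, this is smaller than the right side of (5). ∎

### 3. End of the proof.

Fix $\mu$ and $a$. Put $e=\lceil C_1\mu^{N+1}\beta(2a)\rceil$, and fix $t$ and $Q$ as in 2.2. For $m>2a$, define a regular function on $U_m$ by
$$Q_m(x)=Q\big(x,\ \varphi^{m-a}x,\ \pi A_{m-2a}(\varphi^ax)\big).$$

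**3.1. The function $Q_m$ is not zero for large $m$.** Consider the image of $\{Q=0\}$ under $(x,z,w)\mapsto(\varphi^ax,z,w)$. Its closure in $U\times U\times\mathbf C^n$ has dimension $<2N+n$. By $(\alpha)$, the inverse image $E$ of this closure in $\mathcal P$ is nowhere dense.

If $Q_m=0$, then $\Gamma_{m-2a}\subset E$, because $\varphi^a$ is dominant. By II.4.1, this happens for only finitely many $m$.

**3.2. It vanishes to order $\ge t\mu$ on $\Sigma_m$.** Indeed, $Q_m$ is the pull-back of $Q$ by a morphism $U_m\to\Omega$. By 2.1, this morphism sends $\Sigma_m$ into $W$.

**3.3. It has small degree.** The entries of $A_{m-2a}(\varphi^ax)$ lie in $(V_a\cdots V_{m-a-1})^c$. Hence $Q_m$ is a section of
$$D=t(H_0+H_m)+(c+1)\,te\sum_{i=a}^{m-a}H_i .$$
The large coefficient $e$ affects only the indices at distance $\ge a$ from both ends. By II.1.3 *ii)*,
$$\big(D\cdot(H_0+H_m)^{N-1}\big)\le C\,t\,\Lambda_m\,(1+e\theta^a).$$

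**3.4.** Lemma II.2.2 now gives
$$\limsup_{m\to\infty}\frac{|\Sigma_m|}{\Lambda_m}\le\frac{C(1+e\theta^a)}{\mu}\le\frac C\mu+C\mu^N\beta(2a)\,\theta^a .$$
The constant does not depend on $a$ or $\mu$, and $\beta$ grows subexponentially. Let $a\to\infty$, then $\mu\to\infty$. This proves Theorem 1.1. ∎

### 4. Distribution among the components.

Assume property (P), so that $|\mathrm{Per}_m|\sim\lambda^m$ and $\Lambda_m\asymp\lambda^m$. The *density* of a family $(\Sigma_m)$ is the limit, when it exists,
$$\lim_{M\to\infty}\frac1M\sum_{m\le M}|\Sigma_m|\,\lambda^{-m}.$$
The average over $m$ is needed, as the equation $\sigma y=-y$ shows.

**Theorem 4.1.** *Suppose that $\varphi$ has property* (P), *for instance that it has dominant topological degree or is a Hénon map.*

*i) Let $S\subset G$ be constructible and stable under conjugation. The family $\{x\in\mathrm{Per}_m(U):\kappa_m(x)\subset S\}$ has density*
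$$\frac{\#\{\text{components of }G\text{ in which }S\text{ is dense}\}}{\#\{\text{components of }G\}}.$$

*ii) The curvatures are Zariski dense in $\mathcal G$. They remain so after removal of any negligible family.*

*Proof.* Put $\Pi=G/G^0$ and $\tilde U=T/G^0$. This is a finite étale $\Pi$-torsor over $U$. The map $\Phi$ induces a lift $\tilde\varphi$ of $\varphi$, which commutes with $\Pi$.

By II.3.2, $\tilde\varphi$ permutes the components of $\tilde U$ in one cycle, of length $s$ say. The group $\Pi$ permutes them transitively. So there is a surjective homomorphism $\deg:\Pi\to\mathbf Z/s$ such that $\gamma$ acts on the components as $\tilde\varphi^{\deg\gamma}$.

Fix a component $\tilde U^0=T^0/G^0$ and an element $\gamma\in\Pi$. Let $n_m(\gamma)$ be the number of points $\tilde x\in\tilde U^0$ above $\mathrm{Per}_m(U)$ such that $\tilde\varphi^m\tilde x=\tilde x\gamma$. It is $O(\lambda^m)$, and it vanishes unless $m\equiv\deg\gamma\pmod s$. We claim that

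$$(6)\qquad\frac1M\sum_{m\le M}n_m(\gamma)\lambda^{-m}\longrightarrow\frac1s .$$

Let $m\equiv\deg\gamma\pmod s$. Write $m=kl$, where $l$ is the largest divisor of $m$ prime to $|\Pi|$. Choose $l'$ with $ll'\equiv1\pmod{|\Pi|}$. Then $\deg\gamma^{l'}\equiv k\pmod s$, so
$$\psi(\tilde x)=\tilde\varphi^k(\tilde x)\,\gamma^{-l'}$$
is a rational self-map of $\tilde U^0$ lifting $\varphi^k$. It satisfies $\psi^l(\tilde x)=\tilde\varphi^m(\tilde x)\gamma^{-1}$.

Since $\tilde U\to U$ is étale, $n_m(\gamma)$ is the number of isolated fixed points of $\psi^l$ whose $\psi$-orbit lies above $U_k$. For $k$ bounded, only finitely many maps $\psi$ occur. Property (P) and Lemma II.2.3, applied to these maps, give $n_m(\gamma)\sim\lambda^m$ as $m\to\infty$ with $k$ bounded. The set of $m$ with $k>K$ has upper density tending to $0$ as $K\to\infty$. This proves (6).

*i)* Let $S'$ be the union of the components of $G$ in which $S$ is dense. The closure $S''$ of the symmetric difference of $S$ and $S'$ is nowhere dense and stable under conjugation. Apply Theorem 1.1 to $Z=(T\times S'')/G$. It allows us to replace $S$ by $S'$.

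By additivity, we may then assume that $S$ is the inverse image of the conjugacy class of some $\gamma\in\Pi$. Let $C_\gamma$ be the centralizer of $\gamma$ in $\Pi$. Above $x\in\mathrm{Per}_m(U)$, the equation $\tilde\varphi^m\tilde x=\tilde x\gamma$ has $|C_\gamma|$ solutions if $\kappa_m(x)\subset S$, and none otherwise. Summing (6) over the $s$ components of $\tilde U$ gives the density $1/|C_\gamma|$, as required.

*ii)* Let $\mathcal C$ be a component of $\mathcal G$. The map $T^0\times G\to\mathcal G$, $(y,h)\mapsto yhy^{-1}$, is surjective, and the components of $\mathcal G$ are disjoint. So $\mathcal C$ contains the image of $T^0\times\gamma$ for some coset $\gamma\in\Pi$.

The points counted by $n_m(\gamma)$ lie above points whose curvature is in $\mathcal C$. By (6), these form a non-negligible family, and they still do after removal of a negligible one. By Theorem 1.1, their curvatures are dense in $\mathcal C$. ∎

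### 5. Consequences.

**Corollary 5.1.** *Let $\varphi$ be any cohomologically hyperbolic map, and let $\Sigma_m\subset\mathrm{Per}_m(U)$ be a non-negligible family.*

*i) (Katz's form.) If a closed subgroup scheme of $GL_{r,U}$ contains the curvatures of this family, its generic fibre contains the identity component of the intrinsic Galois group.*

*ii) (Grothendieck's form.) If these curvatures are trivial, then $G$ is finite, that is, the solutions of $(*)$ are algebraic over $F$.*

*iii) If these curvatures are unipotent, then $G^0$ is unipotent.*

*Proof.* By Theorem 1.1, the closure of these curvatures contains a component of $\mathcal G$. In *i)*, the generic fibre of the subgroup therefore meets that of $\mathcal G$ in a subgroup of dimension $n$. Assertion *ii)* is the case of the trivial subgroup. In *iii)*, some component of $G$ consists of unipotent elements. In characteristic $0$, such elements lie in $G^0$. ∎

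**Corollary 5.2.** *Suppose that $\varphi$ has property* (P).

*i) The periodic points with trivial curvature have density $0$ if $G$ is infinite, and $1/|G|$ otherwise. If this density exceeds $1/2$, then $A=\sigma(Y)Y^{-1}$ for some $Y\in GL_r(F)$.*

*ii) Let $A,A'\in GL_r(F)$. If $\mathrm{tr}\,A_m(x)=\mathrm{tr}\,A'_m(x)$ on a family of density $>1-1/(2r^2)$, the two systems have isomorphic semisimplifications.*

*Proof.* For *i)*, take $S=\{1\}$ in 4.1. For *ii)*, we follow the argument known for $\ell$-adic representations ([Se81], [Ra98]).

Let $G$ be the Galois group of the direct sum, and let $\chi,\chi'$ be the characters of the two systems. By 4.1, they agree on a proportion $>1-1/(2r^2)$ of the components of $G$. They factor through the quotient of $G$ by its unipotent radical.

On a maximal compact subgroup of that quotient, $|\chi-\chi'|\le2r$. Hence $\int|\chi-\chi'|^2<2$ for the normalized Haar measure. For two distinct characters of the same degree, this integral is at least $2$. So $\chi=\chi'$, and the tannakian equivalence of II.3.1 concludes the proof. ∎

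**Corollary 5.3.** *Suppose that $\varphi$ has property* (P), *and that $X,\varphi,U,A$ are defined over a number field. Extend them over a ring of $S$-integers. Assume that, for infinitely many primes $v$, the curvature is trivial along every periodic orbit contained in $U(\overline{\mathbf F}_v)$. Then $(*)$ has a rational fundamental matrix.*

*Proof.* A point $x\in\mathrm{Per}_m(U)$ is isolated, hence algebraic. Its orbit reduces into $U$ at almost all places. So $A_m(x)\equiv1$ modulo infinitely many primes, and $A_m(x)=1$. Apply 5.2 *i)*. ∎

**5.4. Examples.**

- The system of the introduction is dual, up to a constant change of basis, to the Mahler system of the Rudin–Shapiro series. Its Galois group is $GL_2$, by [Ro18]. So, for every non-zero polynomial $\Theta$ in three variables, the equation $\Theta(\zeta,P_m(\zeta),Q_m(\zeta))=0$ holds for only $o(2^m)$ of the roots of $\zeta^{2^m-1}=1$. Here $P_m,Q_m$ are the Rudin–Shapiro polynomials.

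- In étale coordinates, the jet of $\varphi$ of a given order defines a system $(*)$. Its curvatures are the jets of the return maps at the periodic points. Suppose that $\varphi$ has property (P). By II.4.1, $\mathcal P$ is then the Zariski closure of the jets of all iterates of $\varphi$, the object studied in Malgrange's non-linear Galois theory (cf. [CR08]). Theorem 4.1 says that the jets of the return maps are Zariski dense in its isotropy group scheme.
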